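\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bN}{\mathbb{N}}

\title{Triangle decompositions via an explicit absorber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barber, K\"uhn, Lo and Osthus showed that, above minimum degree $3n/4$, decomposing triangle-divisible graphs into triangles reduces to finding approximate decompositions. Earlier proofs use iterative or refined absorption. We give a short self-contained proof in which the absorber is written down explicitly. The idea is to place the vertices on a line and to trade each edge for two edges of about half its span.
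\end{abstract}

\maketitle

\section{Introduction}

\subsection{Exact and approximate triangle decompositions}
The study of triangle decompositions goes back to Kirkman~\cite{Kirkman}, who determined in 1847 the possible orders of Steiner triple systems. Call a graph \emph{decomposable} if it is a union of edge-disjoint triangles, and \emph{divisible} if its degrees are even and its number of edges is a multiple of~$3$. Every decomposable graph is divisible, and Kirkman's theorem is the converse for complete graphs. Nash-Williams~\cite{NW} conjectured the converse for all large $n$-vertex graphs of minimum degree at least $3n/4$.

This problem splits into two parts: covering almost all edges by edge-disjoint triangles, and dealing with the rest. The first part is measured by the \emph{approximate decomposition threshold} $\delta^{0+}$. This is the infimum of those $\delta\in[0,1]$ such that, for each $\gamma>0$ and all sufficiently large~$n$, every $n$-vertex graph $G$ with $\delta(G)\ge\delta n$ can be made decomposable by deleting the edges of a subgraph of maximum degree at most~$\gamma n$. The second part is settled by the following theorem of Barber, K\"uhn, Lo and Osthus~\cite{BKLO}. We state it in the form in which it is the main result of the paper \emph{Minimalist designs} by Barber, Glock, K\"uhn, Lo, Montgomery and Osthus~\cite[Theorem~1.2]{Min}.

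\begin{theorem}\label{thm:main}
Let $\delta:=\max\{3/4,\delta^{0+}\}$ and $\eps>0$. If $n$ is sufficiently large, then every divisible $n$-vertex graph $G$ with $\delta(G)\ge(\delta+\eps)n$ is decomposable.
\end{theorem}

Our purpose is to give a simpler proof. We deduce Theorem~\ref{thm:main} in a few lines from the next statement, which provides one sparse subgraph that absorbs every leftover of sufficiently small maximum degree.

\begin{theorem}\label{thm:absorb}
For every $\eps\in(0,1]$ there are $\gamma>0$ and $n_0\in\bN$ with the following property. Let $G$ be a graph on $n\ge n_0$ vertices in which any four vertices have at least $\eps n$ common neighbours. Then there is $A\subseteq G$ with $\Delta(A)\le\eps n$ such that $A\cup L$ is decomposable whenever $L\subseteq G-A$, $\Delta(L)\le\gamma n$ and $A\cup L$ is divisible.
\end{theorem}

The only outside result used to prove these two theorems is a Chernoff bound.

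\subsection{Fractional decompositions}
By a theorem of Haxell and R\"odl~\cite{HR}, $\delta^{0+}$ is at most the minimum degree threshold for fractional triangle decompositions (see~\cite[Section~1.2]{Min}). Delcourt and Postle~\cite{DPNW} have recently shown that the latter equals~$3/4$. Hence $\delta=3/4$, and Theorem~\ref{thm:main} gives the asymptotic form of the conjecture of Nash-Williams. In the same paper they prove the full conjecture, by a much longer argument which adds a stability analysis and refined absorption. We use none of these results.

\subsection{Iterative and refined absorption}
The proofs of Theorem~\ref{thm:main} in~\cite{BKLO,Min} use \emph{iterative absorption}. In~\cite{Min}, the leftover is pushed along a nested sequence of random vertex sets, called a vortex, until it has bounded size. Each step needs a new approximate decomposition and a cover down lemma, whose proof finds many edge-disjoint perfect matchings by a randomised algorithm. To finish, an absorber is built for an arbitrary divisible graph by concatenating transformers.

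Delcourt and Postle~\cite{DP} introduced \emph{refined absorption}. Here the leftover is moved in one step into a sparse reserve graph. An \emph{omni-absorber}, set aside in advance, then absorbs whichever divisible subgraph of the reserve remains. Delcourt, Henderson, Lesgourgues and Postle~\cite{DHLP} used this method to reprove the version of Theorem~\ref{thm:main} with the fractional threshold. However, the construction of omni-absorbers in~\cite{DP} is itself an iteration over shrinking vertex sets, and it takes absorbers for arbitrary divisible graphs as an input (see~\cite{DKP} for a short construction of these). Keevash~\cite{Keevash} gave a shorter construction of omni-absorbers in complete hypergraphs, from an integral absorber, local decoders and three rounds of randomly embedded clique exchanges. A sparse absorber for a reserve, organised around a list of directed triangles and digons, also appears in the work of Chen, Folz and Shan on edge colourings~\cite[Section~5.3]{CFS}.

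We follow the reserve-and-absorb plan of~\cite{DP}. The difference is that we do not try to absorb an arbitrary reserve. We confine the reserve to a specific graph, for which an omni-absorber can be written down directly. Vortices, cover down lemmas, perfect matchings, random greedy processes and absorbers for general graphs are then not needed.

\subsection{Overview of the argument}
Fix a large constant~$k$. The \emph{template} $Y$ joins two elements of $\{1,\dots,n\}$ if their difference is at most $n/k$ or is a multiple of~$k$. It is sparse, yet any two vertices have linearly many common neighbours. If we label $V(G)$ at random, then $G\cap Y$ inherits both properties, so it can serve as the reserve.

Every edge of $Y$ outside the path $1,2,\dots,n$ forms a triangle in $Y$ with two `halves', and each edge is a half of at most ten others. By eliminating edges from the longest to the shortest, we show that for every divisible $L\subseteq Y$ the multigraph $60Y-L$ splits into closed walks of length $3$ or $6$ from a fixed sparse list (Lemma~\ref{lem:walks}). Once subdivided, such a walk is absorbed by a gadget with at most $63$ edges (Lemma~\ref{lem:gadget}). The omni-absorber is simply the subdivision of $60Y$ with these gadgets attached. One greedy argument (Lemma~\ref{lem:embed}) both places it in $G$ and moves the leftover into the reserve.

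The template and the halving argument are, to our knowledge, new. The other ingredients have precedents. Splitting a multigraph into members of a sparse list, replacing its edges by gadgets and giving each member its own absorber is the scheme of refiners and fake edges from~\cite{DP}. The list also plays the role of the integral absorber in~\cite{Keevash}. Subdivisions are used in~\cite{Min}, and bundles of paths of length two in~\cite{KSSS}. The switch inside our gadget is one segment of the transformer in~\cite[Lemma~3.4]{Min}; compare also the hinges of~\cite{DKP}. Greedy embedding which avoids overused vertices is standard, see e.g.~\cite{BKLO}.

\section{Preliminaries}

Graphs are simple unless called multigraphs, and $[n]:=\{1,\dots,n\}$. We write $G-H$ for the result of deleting the edges of $H$ from~$G$, and $mG$ for the multigraph with $m$ copies of each edge of~$G$. Divisibility of multigraphs is defined by counting with multiplicity. It is preserved by deleting a divisible submultigraph. A \emph{copy} of a walk consists of its edges, each taken as often as it is traversed. Thus a copy of a closed walk of length $3$ or $6$ is divisible. The \emph{subdivision} of a multigraph is the graph obtained by replacing each edge with a path of length two through its own new vertex.

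An $n$-vertex graph is \emph{$(d,\eps)$-rich} if every set of at most $d$ vertices has at least $\eps n$ common neighbours. A graph $H$ is a \emph{$d$-extension} of a set $V\subseteq V(H)$ if $V$ is independent in $H$ and $V(H)$ has an ordering, beginning with~$V$, in which every vertex has at most $d$ earlier neighbours. For example, the subdivision of a multigraph on $V$ is a $2$-extension of~$V$.

We need the following bound once.

\begin{lemma}[see {\cite[Theorems~2.1 and~2.10]{JLR}}]\label{lem:chernoff}
Let $S$ be a uniformly random $m$-subset of a finite set, let $T$ be a fixed subset, and let $\mu:=\mathbb{E}|S\cap T|$. Then $\mathbb{P}[|S\cap T|\le\mu/2]\le \mathrm{e}^{-\mu/8}$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{The template and its absorber}
This subsection does not involve the host graph. Throughout it, $k\ge2$ and $n\ge k^2$ are integers. The \emph{span} of a pair $xy$ of distinct elements of $[n]$ is $|x-y|$.

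\begin{defin}[Template]
Let $Y=Y(n,k)$ be the graph on $[n]$ whose edges are the pairs with span at most $n/k$ or divisible by~$k$.
\end{defin}

Observe that
\begin{equation}\label{eq:Y}
\text{$\Delta(Y)\le 3n/k$, and any two vertices of $Y$ have at least $n/k^2-3$ common neighbours.}
\end{equation}
Indeed, given $x$ and $y$, take an interval of $\lfloor n/k\rfloor$ elements of $[n]$ containing~$y$. At least $\lfloor n/k^2\rfloor$ of them are congruent to $x$ modulo~$k$, and each of these, other than $x$ and~$y$, is adjacent to both.

Our aim is the following omni-absorber for~$Y$.

\begin{lemma}\label{lem:omni}
There is a $4$-extension $H$ of $[n]$ such that $H\cup L$ is decomposable for every divisible $L\subseteq Y$. Moreover, $\Delta(H)\le Cn/k$ and $e(H)\le Cn^2/k$, where $C\ge1$ is an absolute constant.
\end{lemma}

We begin with the halving argument.

\begin{lemma}\label{lem:walks}
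There is a set $\cW$ of closed walks in~$Y$, each of length $3$ or~$6$, such that
\begin{enumerate}[label={\rm(\roman*)}]
\item every edge of $Y$ lies on at most $13$ members of $\cW$;\label{w:sparse}
\item for every divisible $L\subseteq Y$, the edges of $60Y-L$ can be partitioned into copies of members of~$\cW$, with repetitions allowed.\label{w:split}
\end{enumerate}
\end{lemma}

\begin{proof}
For each edge $e=xy$ of~$Y$, with $x<y$ and span~$\ell$, put the following walks into~$\cW$.
\begin{itemize}
\item The walk $Z_e$ which traverses $e$ six times.
\item If $\ell\ge2$, the triangle $W_e:=xzy$ with $z:=x+t\lfloor \ell/(2t)\rfloor$, where $t:=1$ if $\ell\le n/k$ and $t:=k$ otherwise. In both cases $t\mid\ell$ and $\ell\ge2t$, since $n/k\ge k$. So $x<z<y$, and $xz$ and $zy$ are edges of $Y$ with spans in $\{\ell/2,(\ell-t)/2,(\ell+t)/2\}$.
\item If $\ell=1$ and $y<n$, the walk $W_e:=(x,y,y+1,y,y+1,y,x)$, which traverses $e$ twice and $\{y,y+1\}$ four times.
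\end{itemize}
Suppose that an edge $f$ of span $j$ lies on a triangle $W_e$ with $e\ne f$. Then $e$ has the same left end or the same right end as~$f$, and its span is one of $2j$, $2j\pm1$, $2j\pm k$. So there are at most ten such~$e$. Also, $f$ lies on at most one walk $W_e$ of length $6$ with $e\ne f$. Counting $W_f$ and $Z_f$ as well gives~\ref{w:sparse}.

For~\ref{w:split}, order the edges of $Y$ by decreasing span, breaking ties from left to right. Then $W_e$ uses only $e$ and later edges. Starting from $60Y-L$, we eliminate the edges in this order by deleting copies of walks. The multigraph is divisible throughout. When the turn of $e$ comes, let $r\in\{0,\dots,5\}$ be its current multiplicity modulo~$6$.
\begin{itemize}
\item If $e$ has span at least~$2$, delete $r$ copies of~$W_e$.
\item If $e=\{x,x+1\}$ with $x<n-1$, then all remaining edges at $x$ are copies of~$e$, so $r$ is even. Delete $r/2$ copies of~$W_e$.
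\item If $e=\{n-1,n\}$, then all remaining edges are copies of~$e$, so divisibility gives $r=0$.
\end{itemize}
The multiplicity of $e$ is now a multiple of~$6$, and we reduce it to zero by deleting copies of~$Z_e$. All these deletions are possible: every edge starts with at least $59$ copies, and loses at most $10\cdot5+2\cdot4=58$ of them before its own turn.
\end{proof}

Next we absorb one subdivided walk. Indices are taken modulo~$s$.

\begin{lemma}\label{lem:gadget}
Let $v_1\dots v_sv_1$ be a closed walk in a graph, where $s\in\{3,6\}$. Let $a_1,\dots,a_s$ be distinct vertices not on the walk, and let $Q$ be the union of the paths $v_ia_iv_{i+1}$. Then there is a $4$-extension $B$ of $V(Q)$ with at most $63$ edges such that $B$ and $B\cup Q$ are both decomposable.
\end{lemma}

\begin{proof}
Take new vertices $b_i,u_i,w_i$ for $i\in[s]$. Let the \emph{switch} $S_i$ consist of the path $v_iu_iw_iv_{i+1}$ and the four edges between $\{a_i,b_i\}$ and $\{u_i,w_i\}$. It becomes decomposable when either of the paths $v_ia_iv_{i+1}$, $v_ib_iv_{i+1}$ is added (see Figure~\ref{fig:switch}). For the first, use the triangles $v_iu_ia_i$, $u_iw_ib_i$, $w_iv_{i+1}a_i$; for the second, exchange $a_i$ and~$b_i$.

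Let $F$ be the cycle $b_1\dots b_sb_1$, together with the triangle $b_1b_3b_5$ if $s=6$. Then $F$ is decomposable, being either a triangle or the union of $b_1b_2b_3$, $b_3b_4b_5$ and $b_5b_6b_1$. Let $B$ be the union of~$F$, the switches $S_i$ and the paths $v_ib_iv_{i+1}$. As $v_i\ne v_{i+1}$, these pieces are edge-disjoint even if the walk repeats vertices, and $e(B)\le 9+9s\le63$.

To decompose~$B$, combine each $S_i$ with $v_ib_iv_{i+1}$, which leaves~$F$. To decompose $B\cup Q$, combine each $S_i$ with $v_ia_iv_{i+1}$. This leaves the triangles $b_iv_{i+1}b_{i+1}$ for $i\in[s]$, and $b_1b_3b_5$ if $s=6$.

Finally, after $V(Q)$ list the $b_i$ with $i$ odd, the $b_i$ with $i$ even, the~$u_i$, and the~$w_i$. The earlier neighbours of $b_i$ are $v_i$, $v_{i+1}$ and at most two vertices of~$F$, while $u_i$ and $w_i$ have degree~$4$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
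\foreach \sh/\sg in {0/1,7/-1}{
\begin{scope}[shift={(\sh,0)}]
\filldraw[fill=gray!25] (0,0)--(1.3,0)--(2,\sg)--cycle;
\filldraw[fill=gray!25] (2.7,0)--(4,0)--(2,\sg)--cycle;
\filldraw[fill=gray!25] (1.3,0)--(2.7,0)--(2,{-1*\sg})--cycle;
\draw[line width=1.6pt] (0,0)--(2,\sg)--(4,0);
\foreach \px/\py in {0/0,1.3/0,2.7/0,4/0,2/1,2/-1}{\fill (\px,\py) circle (2pt);}
\node[left] at (0,0) {$v_i$};
\node[right] at (4,0) {$v_{i+1}$};
\node[above] at (2,1) {$a_i$};
\node[below] at (2,-1) {$b_i$};
\node at (1.05,{-0.3*\sg}) {$u_i$};
\node at (3,{-0.3*\sg}) {$w_i$};
\end{scope}}
\end{tikzpicture}
\caption{The switch $S_i$ (thin edges) absorbs either of two paths (thick edges).}
\label{fig:switch}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem:omni}]
Let $P$ be the subdivision of $60Y$, so that each edge of $Y$ corresponds to $60$ paths in~$P$. Let $\cW$ be as in Lemma~\ref{lem:walks}. A \emph{lift} of $W\in\cW$ is a subgraph of $P$ formed by choosing a corresponding path for each step of~$W$, with no path chosen twice. For every lift $Q$ of every $W\in\cW$, let $B_Q$ be given by Lemma~\ref{lem:gadget}, with its own new vertices. Put
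\[
H:=P\cup\bigcup_Q B_Q .
\]
Listing the vertices of $P$ first shows that $H$ is a $4$-extension of~$[n]$. By~\eqref{eq:Y} we have $\Delta(P)\le180n/k$ and $e(P)\le180n^2/k$. Each edge of $P$ lies in at most $13\cdot60^6$ lifts, and each $B_Q$ has at most $63$ edges. So the required bounds hold with $C:=180(1+63\cdot13\cdot60^6)$.

Now let $L\subseteq Y$ be divisible. Combine each edge of $L$ with one of its $60$ paths to form a triangle. The rest of $P$ is the subdivision of $60Y-L$, so by Lemma~\ref{lem:walks}\ref{w:split} it is an edge-disjoint union of lifts. For each of these lifts~$Q$, decompose $B_Q\cup Q$. For every other lift~$Q$, decompose~$B_Q$. This decomposes $H\cup L$.
\end{proof}

\subsection{Embedding lemma}
The graph $H$ has more than $n$ vertices, but only its edges need to be kept distinct. Let $H$ be a $d$-extension of $V(G)$. A \emph{placement} of $H$ in $G$ is a map $\phi\colon V(H)\to V(G)$ which fixes $V(G)$ pointwise and sends the edges of $H$ to distinct edges of~$G$. These edges form a subgraph $\phi(H)$ of~$G$. If $L$ is a graph on $V(G)$ which is edge-disjoint from $\phi(H)$, then $\phi$ maps the edges of $H\cup L$ bijectively to those of $\phi(H)\cup L$, and it maps triangles to triangles. Hence, for such~$L$,
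\begin{equation}\label{eq:transfer}
\text{if $H\cup L$ is decomposable, then so is $\phi(H)\cup L$.}
\end{equation}

\begin{lemma}\label{lem:embed}
Let $d\le4$, $\eps\in(0,1]$ and $\rho:=\eps^2/100$. Let $G$ be a $(d,\eps)$-rich graph on $n$ vertices, and let $H$ be a $d$-extension of $V(G)$ with $\Delta(H)\le\rho n$ and $e(H)\le\rho n^2$. Then $H$ has a placement $\phi$ in $G$ with $\Delta(\phi(H))\le\eps n/10$.
\end{lemma}

\begin{proof}
Start with the identity on $V(G)$ and map the other vertices of $H$ in order. The \emph{load} of $x\in V(G)$ is the sum of $d_H(u)$ over all $u$ mapped to $x$ so far. It bounds the number of edges of $G$ already used at~$x$. If $v$ is the next vertex and $U$ is its set of earlier neighbours, we let $\phi(v)$ be a common neighbour $x$ of $\phi(U)$ such that
\begin{enumerate}[label={\rm(\alph*)}]
\item the load of $x$ is at most $\eps n/20$;\label{e:load}
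\item no edge between $x$ and $\phi(U)$ has been used;\label{e:new}
\item $x\ne\phi(u)$ whenever $u$ precedes $v$ and some vertex after $v$ is adjacent to both $u$ and~$v$.\label{e:distinct}
\end{enumerate}
By~\ref{e:distinct}, the earlier neighbours of any vertex receive distinct images. Together with~\ref{e:new}, this ensures that no edge is used twice. By~\ref{e:load}, no load ever exceeds $\eps n/20+\rho n\le\eps n/10$.

It remains to see that $x$ exists. The loads sum to at most $2\rho n^2$, so \ref{e:load} excludes at most $40\rho n/\eps=0.4\eps n$ vertices. Condition~\ref{e:new} excludes at most $4\cdot\eps n/10$, and \ref{e:distinct} excludes at most $3d_H(v)\le0.03\eps n$. This is fewer than $\eps n$ in total, and $\phi(U)$ has at least $\eps n$ common neighbours.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:absorb}}
We apply Lemma~\ref{lem:embed} twice: with $d=4$ to the omni-absorber, and with $d=2$ to the subdivision of the leftover.

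\begin{proof}[Proof of Theorem~\ref{thm:absorb}]
With $C$ as in Lemma~\ref{lem:omni}, put
\[
k:=\lceil400C/\eps^2\rceil,\qquad \eta:=\eps/(4k^2),\qquad \gamma:=\eta^2/100 .
\]
Let $n$ be sufficiently large and let $Y:=Y(n,k)$. By assumption, $G$ is $(4,\eps)$-rich.

\smallskip
\textbf{Step 1.} We choose the reserve. Identify $V(G)$ with $[n]$ by a uniformly random labelling, and let $R:=G\cap Y$. Fix distinct vertices $x,y$ of $G$ and condition on their labels. By~\eqref{eq:Y}, their common neighbourhood in $Y$ is then a uniformly random subset of $V(G)\setminus\{x,y\}$ of some fixed size $m\ge n/(2k^2)$. The expected size of its intersection with $N_G(x)\cap N_G(y)$ is at least $\eps m\ge2\eta n$. By Lemma~\ref{lem:chernoff} and a union bound, $R$ is $(2,\eta)$-rich with probability at least $1-n^2\mathrm{e}^{-\eta n/4}>0$. Fix a labelling for which it is.

\smallskip
\textbf{Step 2.} We define~$A$. Since $\Delta(R)\le3n/k\le\eps n/8$, the graph $G-R$ is $(4,\eps/2)$-rich. Let $H$ be given by Lemma~\ref{lem:omni}. As $C/k\le(\eps/2)^2/100$, Lemma~\ref{lem:embed} yields a placement $\phi$ of $H$ in $G-R$ with $\Delta(\phi(H))\le\eps n/20$. Put $A:=R\cup\phi(H)$, so that $\Delta(A)\le\eps n$. By Lemma~\ref{lem:omni} and~\eqref{eq:transfer},
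\begin{equation}\label{eq:omni}
\text{$\phi(H)\cup R'$ is decomposable for every divisible $R'\subseteq R$.}
\end{equation}
In particular, $\phi(H)$ is decomposable.

\smallskip
\textbf{Step 3.} We absorb a given $L\subseteq G-A$ with $\Delta(L)\le\gamma n$ and $A\cup L$ divisible. The subdivision of $L$ is a $2$-extension of $[n]$ with maximum degree at most $\gamma n$ and at most $\gamma n^2$ edges. By Lemma~\ref{lem:embed} it has a placement in~$R$, with image $J$ say. Each edge of $L$ forms a triangle with its path in~$J$, so $L\cup J$ is decomposable. We have the edge-disjoint union
\[
A\cup L=(L\cup J)\cup\phi(H)\cup(R-J).
\]
Since $A\cup L$, $L\cup J$ and $\phi(H)$ are divisible, so is $R-J$. Thus $\phi(H)\cup(R-J)$ is decomposable by~\eqref{eq:omni}, and hence so is $A\cup L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\delta+\eps\le1$. Since $\delta(G)\ge(3/4+\eps)n$, any four vertices of $G$ have at least $4\eps n$ common neighbours. Apply Theorem~\ref{thm:absorb} with $\eps/2$ in place of $\eps$ to obtain $\gamma$, which depends only on~$\eps$, and $A\subseteq G$. Then $\delta(G-A)\ge(\delta^{0+}+\eps/2)n$. As $n$ is large, there is $L\subseteq G-A$ with $\Delta(L)\le\gamma n$ such that $G-A-L$ is decomposable. Since $G$ is divisible, so is $A\cup L$. Therefore $A\cup L$ is decomposable, and so is~$G$.
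\end{proof}

\section{Concluding remarks: quasi-random host graphs}

Theorem~\ref{thm:absorb} needs only large common neighbourhoods, so it can also replace iterative absorption in the quasi-random result of~\cite[Theorem~1.3]{Min}. Fix $p\in(0,1]$, and call an $n$-vertex graph \emph{$\xi$-typical} if every set of $j\le4$ vertices has between $(1-\xi)p^jn$ and $(1+\xi)p^jn$ common neighbours. The result states that, for some $\xi=\xi(p)>0$, all large divisible $\xi$-typical graphs are decomposable.

The role of $\delta^{0+}$ is now played by the following approximate statement, which we quote from~\cite[Corollary~4.1 and Lemma~4.2]{Min} and do not simplify. For every $\gamma>0$ and all sufficiently large~$n$, every $(p^7/20)$-typical $n$-vertex graph can be made decomposable by deleting the edges of a subgraph of maximum degree at most~$\gamma n$. Given a large divisible $(p^7/40)$-typical graph~$G$, take $A$ from Theorem~\ref{thm:absorb} with $\eps:=p^{11}/160$. Deleting $A$ costs any set of at most four vertices at most $p^{11}n/40$ common neighbours. So $G-A$ is $(p^7/20)$-typical, and the proof ends as for Theorem~\ref{thm:main}.

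\begin{thebibliography}{99}

\bibitem{Min}
B.~Barber, S.~Glock, D.~K\"uhn, A.~Lo, R.~Montgomery, and D.~Osthus, \emph{Minimalist designs}, Random Structures Algorithms~\textbf{57} (2020), 47--63.

\bibitem{BKLO}
B.~Barber, D.~K\"uhn, A.~Lo, and D.~Osthus, \emph{Edge-decompositions of graphs with high minimum degree}, Adv. Math.~\textbf{288} (2016), 337--385.

\bibitem{CFS}
G.~Chen, F.~Folz, and S.~Shan, \emph{A sharp form of the Overfull Conjecture}, arXiv:2611.32763 (2026).

\bibitem{DHLP}
M.~Delcourt, C.~Henderson, T.~Lesgourgues, and L.~Postle, \emph{Erd\H{o}s meets Nash-Williams}, arXiv:2507.23624 (2025).

\bibitem{DKP}
M.~Delcourt, T.~Kelly, and L.~Postle, \emph{A short proof of the existence of $K_q^r$-absorbers}, arXiv:2412.09710 (2024).

\bibitem{DP}
M.~Delcourt and L.~Postle, \emph{Refined absorption: a new proof of the Existence Conjecture}, arXiv:2402.17855 (2024).

\bibitem{DPNW}
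M.~Delcourt and L.~Postle, \emph{A proof of Nash-Williams' conjecture}, arXiv:2606.11178 (2026).

\bibitem{HR}
P.~E.~Haxell and V.~R\"odl, \emph{Integer and fractional packings in dense graphs}, Combinatorica~\textbf{21} (2001), 13--38.

\bibitem{JLR}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski, \emph{Random graphs}, Wiley-Interscience, 2000.

\bibitem{Keevash}
P.~Keevash, \emph{A short proof of the existence of designs}, arXiv:2411.18291 (2024).

\bibitem{Kirkman}
T.~P.~Kirkman, \emph{On a problem in combinations}, Cambridge Dublin Math. J.~\textbf{2} (1847), 191--204.

\bibitem{KSSS}
M.~Kwan, A.~Sah, M.~Sawhney, and M.~Simkin, \emph{High-girth Steiner triple systems}, Ann. of Math.~\textbf{200} (2024), 1059--1156.

\bibitem{NW}
C.~St.~J.~A.~Nash-Williams, \emph{An unsolved problem concerning decomposition of graphs into triangles}, in: Combinatorial Theory and its Applications III, North Holland, 1970, pp.~1179--1183.

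\end{thebibliography}

\end{document}
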